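\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hfill$\Box$\medskip}
\newcommand{\vnoin}{\vspace{0.1in}\noindent}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vmax}{v_{\max}}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{A Simple Truthful-in-Expectation FPTAS for Multi-Unit Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dobzinski and Dughmi proved that multi-unit auctions admit an FPTAS that is truthful in expectation. They use a simple range of lotteries when the number of bidders is fixed, and a recursive composition of lotteries along a tree when it is not.

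We show that the simple range suffices for any number of bidders. One exchange argument proves that a knapsack dynamic program, keeping $n$ entries for each value threshold, optimizes over this range exactly. The result is a short, self-contained proof of the full theorem: the valuations are arbitrary monotone functions, only value queries are used, and the worst-case running time is strongly polynomial.
\end{abstract}

\section{Introduction}

\subsubsection*{Background and Our Results}

VCG payments make an algorithm truthful if it maximizes the welfare \emph{exactly} over a set of outcomes that is fixed in advance \cite{NR07}. An approximation scheme that rounds the bids usually has no such set. Dobzinski and Dughmi \cite{DD09} overcame this obstacle in multi-unit auctions by taking the outcomes to be lotteries. Their mechanism is \emph{truthful in expectation}: no bidder can raise his expected profit by lying. This paper gives a simpler proof of their main theorem.

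\vnoin \textbf{Theorem (\cite{DD09}): }Multi-unit auctions with $n$ bidders and $m$ items have a truthful-in-expectation mechanism that obtains a $1-\epsilon$ fraction of the optimal welfare in expectation and runs in time $\poly(n,\log m,\frac1\epsilon)$.

\vnoin The proof invokes no outside result. The same paper also separates truthfulness in expectation from universal truthfulness in a restricted variant of the problem. That is a different theorem, and we do not revisit it.

\subsubsection*{Multi-unit Auctions}

The problem is to divide $m$ identical items among $n$ bidders, whose values are given by black boxes, so as to maximize the total value. It contains Knapsack, and it has an FPTAS if incentives are ignored; see the survey \cite{Nis15}. For single-minded bidders there is a deterministic truthful FPTAS \cite{BKV05}. For general valuations, Lavi and Swamy \cite{LS11} obtained a ratio of $2$ with truthfulness in expectation. Dobzinski and Nisan \cite{DN10} matched it deterministically, by packing the items into equal blocks and allocating the blocks with a dynamic program.

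Two other routes to truthful approximation schemes followed \cite{DD09}. Dughmi and Roughgarden \cite{DR14} convert an FPTAS for a packing problem into one that is truthful in expectation, using smoothed analysis and a duality between perturbing the objective and perturbing the feasible set. V\"ocking \cite{Voc19} gives a universally truthful PTAS for multi-unit auctions, using perturbed valuations and a separate affine maximizer for each bidder. The first result covers more problems than ours, and the second has a stronger incentive guarantee. Both need a probabilistic analysis of the running time. Our optimization is deterministic, and the only random step is one biased coin toss at the end.

\subsubsection*{Main Result: One Range for Any Number of Bidders}

Our starting point is the warmup of \cite{DD09}.\footnote{Descriptions of \cite{DD09} refer to the arXiv version.} Choose a \emph{scale} $t$, allocate the items in blocks of size $2^t$, and cancel the whole allocation with a small probability that decreases with $t$. Dobzinski and Dughmi observed that $n$ spare blocks suffice to round every bundle up to the next scale. They deduced that in the best lottery each bundle lies near a breakpoint of its owner's valuation. This leaves few candidates per bidder, but exponentially many combinations. For general $n$ they therefore change the range. They merge bidders into a binary tree of ``meta-bidders'', compose lotteries along the tree, and obtain strong polynomiality through an extra factor in the weights and a significance threshold for each level.

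We keep the first range, with slightly simpler weights, and the rounding observation. The new step is to apply the observation to the \emph{total} held by bidders $1,\ldots,i$. In the best lottery, these bidders cannot obtain almost the same value from $n$ fewer blocks. So a dynamic program that adds the bidders one by one may discard all but the first $n$ totals that reach each value threshold. At a wrong scale this may lose the best allocation, which does no harm. At the scale of the best lottery it loses nothing. Moreover, moving up a scale gains a fixed fraction of the welfare of \emph{all} bidders. One evenly spaced set of thresholds therefore serves every $i$, and strong polynomiality needs no further argument.

Thinning out a dynamic program by value is a classical idea \cite{IK75}, and so is storing a monotone value function at points found by binary search \cite{HKMOS09}. There the thinning yields an approximate optimum. Here it yields an exact optimum of the range, which is what truthfulness requires.

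\subsubsection*{Open Questions}

The argument depends on bidders caring about the probability of cancellation, so it says nothing about mechanisms that remain truthful once the coins are revealed. The scheme of \cite{Voc19} has this property and is polynomial for each fixed $\epsilon$. We do not know the answer to the following.

\vnoin \textbf{Open Question: }Can a similar dynamic program give a universally truthful FPTAS?

\section{Preliminaries}

\subsection{The Setting}

There are $m\geq1$ items and $n$ bidders. The valuation $v_i:\{0,\ldots,m\}\to\mathbb R_{\geq0}$ of bidder $i$ is non-decreasing, with $v_i(0)=0$. An \emph{allocation} is a vector $\vec s$ of $n$ non-negative integers whose sum is at most $m$. Its \emph{welfare} is $W(\vec s)=\sum_i v_i(s_i)$. Let $\OPT$ be the maximum welfare, and let $\vmax=\max_i v_i(m)$, so that $\OPT\geq\vmax$.

A \emph{value query} returns $v_i(s)$ for given $i$ and $s$. Running time counts value queries, arithmetic operations and comparisons, in the worst case. Our bounds do not depend on the magnitudes of the values.

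\subsection{Truthfulness and Maximal in Distributional Range Algorithms}

A mechanism maps reported valuations to a distribution over allocations and a payment for each bidder. Write $v_i(D)$ for the expectation of $v_i(s_i)$ when $\vec s$ is drawn from $D$.

\begin{definition}
A mechanism is \emph{truthful in expectation} if, whatever the others report, each bidder maximizes his expected value minus his expected payment by reporting his true valuation.
\end{definition}

\begin{definition}[\cite{DD09}]
An algorithm $f$ is \emph{maximal in distributional range} (MIDR) if there is a set $\R$ of distributions over allocations, independent of the reports, such that $f(v)$ is always a maximizer of $\sum_i v_i(D)$ over $D\in\R$.
\end{definition}

We include the usual VCG argument.

\begin{proposition}\label{prop-vcg}
An MIDR algorithm $f$ is truthful in expectation under the payments
\[
p_i(v)=\sum_{h\neq i}v_h\bigl(f(0,v_{-i})\bigr)-\sum_{h\neq i}v_h\bigl(f(v)\bigr),
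\]
where $(0,v_{-i})$ is the profile $v$ with $v_i$ replaced by the zero valuation.
\end{proposition}
\begin{proof}
Let $v_i$ be the true valuation of bidder $i$ and let $v_{-i}$ be the other reports. If his report leads to $D\in\R$, his expected profit is $\sum_h v_h(D)$ minus a term that his report does not affect. Reporting $v_i$ maximizes this quantity over $\R$.
\end{proof}

\section{A Truthful FPTAS for Multi-Unit Auctions}

We define the range, prove one property of its optimum, and then use that property to find the optimum.

\subsection{The Range}

\subsubsection{Definition}

Fix $0<\epsilon\leq\frac12$. Let $\ell=\lfloor\log_2 m\rfloor+1$, and let $\delta$ be the largest power of $\frac12$ that is at most $\epsilon/\ell$. A \emph{scale} is an integer $t\geq0$ with $2^t\leq m$, that is, one of $0,\ldots,\ell-1$. Its \emph{weight} is
\[
w_t=1-(\ell-t)\delta .
\]
Thus $1-\epsilon\leq w_t\leq1$, and each step up in scale adds $\delta$ to the weight.

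\begin{definition}
An allocation is \emph{$t$-round} if all its bundles are multiples of $2^t$. The lottery $w_t\cdot\vec s$ selects $\vec s$ with probability $w_t$ and otherwise allocates nothing. The range is
\[
\R=\{\,w_t\cdot\vec s \;:\; t\text{ is a scale and }\vec s\text{ is a $t$-round allocation}\,\}.
\]
\end{definition}

The expected welfare of $w_t\cdot\vec s$ is $w_tW(\vec s)$. Every allocation is $0$-round and $w_0\geq1-\epsilon$, so we have:

\begin{lemma}\label{lemma-approx}
The best lottery in $\R$ has expected welfare at least $(1-\epsilon)\OPT$.
\end{lemma}

\subsubsection{The Optimal Solution Cannot Spare $n$ Blocks}

If $\vmax=0$ then every lottery is optimal, and we allocate nothing. From now on assume that $\vmax>0$, and put
\[
\Delta=\delta\,\vmax/2 .
\]
This number depends on the bids. It will guide the search, but it plays no part in the definition of $\R$.

\begin{lemma}\label{lemma-spare}
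Let $w_t\cdot\vec o$ maximize the expected welfare in $\R$. Every $t$-round allocation $\vec a$ that uses at most $m-n2^t$ items has $W(\vec a)\leq W(\vec o)-\Delta$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma-approx}, $W(\vec o)\geq(1-\epsilon)\OPT\geq\vmax/2$, so $\Delta\leq\delta W(\vec o)$. A counterexample $\vec a$ would therefore have $W(\vec a)>(1-\delta)W(\vec o)>0$. Round each $a_i$ up to a multiple of $2^{t+1}$. This adds at most $2^t$ items per bidder, so the result $\vec b$ is an allocation, and $W(\vec b)\geq W(\vec a)$. Some bundle of $\vec b$ is nonempty, so $2^{t+1}\leq m$ and $w_{t+1}\cdot\vec b\in\R$. But
\[
w_{t+1}W(\vec b)\;>\;w_{t+1}(1-\delta)W(\vec o)\;\geq\;(w_{t+1}-\delta)W(\vec o)\;=\;w_tW(\vec o),
\]
which contradicts the optimality of $w_t\cdot\vec o$.
\end{proof}

\subsection{The Main Result: An FPTAS for Any Number of Bidders}

At scale $t$ there are $M=\lfloor m/2^t\rfloor$ \emph{blocks} of $2^t$ items each. We run the usual dynamic program over the number of blocks, except that after bidder $i$ we keep only a set $X_i\subseteq\{0,\ldots,M\}$ of entries, which always contains $0$. Start with $X_0=\{0\}$ and $g_0(0)=0$. Given $X_{i-1}$, define for $x=0,\ldots,M$
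\begin{equation}\label{eq-dp}
g_i(x)=\max_{y\in X_{i-1},\ y\leq x}\ \Bigl(g_{i-1}(y)+v_i\bigl(2^t(x-y)\bigr)\Bigr).
\end{equation}
The function $g_i$ is non-decreasing, since raising $x$ allows more choices of $y$ and lowers no term. Tracing back the maximizers gives an assignment of $x$ blocks to bidders $1,\ldots,i$ with total value $g_i(x)$. We call it the \emph{witness} of $g_i(x)$. The algorithm is given in Figure \ref{alg}. It evaluates $g_i$ only at the points it needs, and breaks ties by any fixed rule.

\begin{figure}[ht]
\hrulefill
\begin{enumerate}
\item For each scale $t$:
  \begin{enumerate}
  \item For $i=1,\ldots,n$, build $X_i$ as follows. For each integer $j\geq0$ with $j\Delta\leq g_i(M)$, find by binary search the least $z$ with $g_i(z)\geq j\Delta$. Put into $X_i$ those of $z,z+1,\ldots,z+n-1$ that are at most $M$, and store their values under $g_i$ and their maximizers in (\ref{eq-dp}).
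  \item Let $\vec s^{\,t}$ be the witness of $g_n(M)$.
  \end{enumerate}
\item Return a lottery $w_t\cdot\vec s^{\,t}$ for which $w_tW(\vec s^{\,t})$ is largest.
\end{enumerate}
\hrulefill
\caption{The FPTAS}
\label{alg}
\end{figure}

\begin{theorem}\label{thm-main}
The algorithm of Figure \ref{alg}, with the payments of Proposition \ref{prop-vcg}, is truthful in expectation and has expected welfare at least $(1-\epsilon)\OPT$. The allocation and the payments are computed from value queries in time $\poly(n,\log m,\frac1\epsilon)$.
\end{theorem}

We first prove that the optimization is exact, and then that it is fast.

\begin{lemma}\label{lemma-exact}
The algorithm returns a lottery of maximum expected welfare in $\R$.
\end{lemma}
\begin{proof}
Let $w_t\cdot\vec o$ be an optimal lottery. All the lotteries compared in Step 2 belong to $\R$, so it suffices to show that $W(\vec s^{\,t})\geq W(\vec o)$ for this one scale $t$. Let $x_i=(o_1+\cdots+o_i)/2^t$. We prove by induction on $i$ that
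\[
g_i(x_i)\geq v_1(o_1)+\cdots+v_i(o_i)\qquad\text{and}\qquad x_i\in X_i .
\]
Both statements hold for $i=0$. For $i\geq1$, the inequality follows by taking $y=x_{i-1}$ in (\ref{eq-dp}).

For membership, let $j=\lfloor g_i(x_i)/\Delta\rfloor$ and let $z$ be the point that the algorithm finds for this $j$. Then $z\leq x_i$ and $g_i(z)\geq j\Delta>g_i(x_i)-\Delta$. Suppose that $x_i\notin X_i$, so that $z\leq x_i-n$. In $\vec o$, replace the bundles of bidders $1,\ldots,i$ by the witness of $g_i(z)$. This frees at least $n$ blocks, so it gives a $t$-round allocation of at most $m-n2^t$ items. Its welfare is
\[
g_i(z)+\sum_{h>i}v_h(o_h)\;>\;g_i(x_i)-\Delta+\sum_{h>i}v_h(o_h)\;\geq\;W(\vec o)-\Delta ,
\]
contrary to Lemma \ref{lemma-spare}. Hence $x_i\in X_i$, and the induction is complete.

Finally, $W(\vec s^{\,t})=g_n(M)\geq g_n(x_n)\geq W(\vec o)$.
\end{proof}

\begin{lemma}\label{lemma-time}
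The running time of the algorithm is $O\bigl(n^4\ell^3(n+\ell)/\epsilon^2\bigr)$.
\end{lemma}
\begin{proof}
Since $g_i(M)\leq n\vmax$, at most $J=2n/\delta+1=O(n\ell/\epsilon)$ values of $j$ are considered, and so $|X_i|\leq nJ$. The values of $g_{i-1}$ on $X_{i-1}$ are stored, so one evaluation of (\ref{eq-dp}) takes $O(nJ)$ queries and operations. For each $j$ we evaluate $g_i$ at $O(\ell)$ points during the binary search and at no more than $n$ points after it. Summing over $\ell$ scales, $n$ bidders and $J$ values of $j$ gives $O(\ell\cdot n\cdot J\cdot(\ell+n)\cdot nJ)$.\footnote{The numbers also stay short. Every value that is compared is a sum of at most $n$ query answers, multiplied by a rational of $O(\log(n/\delta))$ bits. For rational valuations the bit complexity is thus polynomial in $n$, $\log m$, $1/\epsilon$ and the length of the answers.}
\end{proof}

By Lemma \ref{lemma-exact} the algorithm is MIDR with range $\R$. Proposition \ref{prop-vcg} now gives truthfulness, and Lemma \ref{lemma-approx} gives the welfare guarantee. The payments take $n$ more runs of the algorithm, each within the bound of Lemma \ref{lemma-time}. Since $w_t$ is a multiple of $\delta$, the chosen lottery can be drawn exactly with $\log_2(1/\delta)$ fair bits. Theorem \ref{thm-main} follows.

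\end{document}
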